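\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\newcommand{\rf}[2]{#1^{\overline{#2}}}

\begin{document}

\title{Bipartite matching with exponential costs:\\ A particle system and a zero-free disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the minimum cost of a $k$-matching in the complete bipartite graph $K_{m,n}$ with exponential edge costs is distributed exactly as a simple functional of $n$ independent particles. This solves W\"astlund's recursion for the moment generating function. He conjectured that this function has no zeros of modulus less than $mn/k$, and that all cumulants are positive. We prove the first conjecture up to an absolute constant factor for all $k$, $m$ and $n$, the factor being $1/10$ for perfect matching. We prove both conjectures exactly when $k=n$ and $m\geq 300n$. As consequences we obtain cumulant bounds of the predicted order, and a Gaussian limit with error $O(1/\sqrt k)$ uniformly in $m$ and $n$.
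\end{abstract}

\section{Introduction}

Minimum matching with exponential edge costs is one of the few hard-looking random optimization problems that admit exact formulas. Here we describe the whole distribution of the optimum, and use the description to locate the zeros of its moment generating function.

\subsection{Minimum cost matching}

Give the edges of $K_{m,n}$ independent exponential costs of mean 1. For $1\leq k\leq\min(m,n)$, let $C_{k,m,n}$ be the least total cost of $k$ pairwise disjoint edges, and put
\[ F_{k,m,n}(t)=\E\exp(t\,C_{k,m,n}). \]
The cost of the \emph{assignment problem} is $C_n=C_{n,n,n}$.

David Aldous \cite{A01} proved that $C_n$ tends to $\zeta(2)$, as Marc M\'ezard and Giorgio Parisi \cite{MP85} had predicted. More precisely,
\begin{equation}\label{meanvar}
\E C_n=\sum_{j=1}^n\frac1{j^2},\qquad
\operatorname{var}(C_n)=\frac{\sigma^2}{n}+O(n^{-2}),
\end{equation}
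where $\sigma^2=4\zeta(2)-4\zeta(3)$. The first formula was proved by Svante Linusson and Johan W\"astlund \cite{LW04} and by Chandra Nair, Balaji Prabhakar and Mayank Sharma \cite{NPS05}. The second is due to W\"astlund \cite{W10}, who expressed all the moments in terms of an urn process.

\subsection{Results on the exact distribution}

Sven Erick Alm and Gregory Sorkin \cite{AS02} computed the distribution for small $k$. A guess of Svante Janson reported there, and a related construction of Nair \cite{N04}, come close to the true distribution but fail from $k=3$ on.

Recently W\"astlund \cite[Theorem~8]{W26} found a recursion for a family of ``ghost generating functions'' $F^{(r)}_{k,m,n}$, of which $F^{(0)}_{k,m,n}=F_{k,m,n}$. With $a=m-k+r$, it states that for $0\leq r\leq k$,
\begin{equation}\label{ghost}
\Big(1-\frac{rt}{an}\Big)F^{(r)}_{k,m,n}
=\frac1a F^{(r-1)}_{k-1,m,n-1}+\frac{(r+1)t}{n}F^{(r+1)}_{k,m,n}+F^{(r)}_{k-1,m,n-1}.
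\end{equation}
The terms containing $1/a$ are omitted when $r=0$. The boundary conditions are $F^{(0)}_{0,m,n}=1$, and $F^{(r)}_{k,m,n}=0$ unless $0\leq r\leq k$. This recursion is our starting point.

\subsection{The Gaussian limit}

Sky Cao \cite{Cao21} proved a central limit theorem for a diluted matching problem. For the assignment problem itself, with costs uniform on $[0,1]$, Gilles Mordant \cite{M26} has now shown that $\sqrt n$ times the deviation from $\zeta(2)$ converges to $\mathcal N(0,\sigma^2)$. His theorem does not give a rate of convergence, and it says nothing about zeros or higher cumulants.

\subsection{Cumulants and zeros}

The cumulants of $C_{k,m,n}$ are defined by $\log F_{k,m,n}(t)=\sum_{p\geq1}\kappa_pt^p/p!$. The function $F_{k,m,n}$ is rational, with its first pole at $mn/k$. In \cite[Conjectures 10 and 11]{W26} it is proposed that
\begin{itemize}
\item[(P)] every cumulant of $C_{k,m,n}$ is positive;
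\item[(Z)] $F_{k,m,n}(t)\neq0$ whenever $|t|<mn/k$.
\end{itemize}
It is shown there that (P) implies (Z), that (Z) holds for $k\leq3$, and that for each $k$ it has at most finitely many exceptions, without a bound on their size. That paper also predicts that $\kappa_p(C_n)$ is of order $n^{1-p}$.

As far as we know, no zero-free disk with radius a fixed fraction of $mn/k$ has been established, even for $k=m=n$. We establish one for all $k,m,n$, and we prove (P) and (Z) for assignment problems with a sufficiently large fixed ratio between the sides. We do not prove (P) or (Z) in general. In particular both remain open for $k=m=n$.

\section{The particle system and its applications}

In this section we state the three theorems and derive their consequences. The theorems are proved in Sections~\ref{S:rep}, \ref{S:disk} and \ref{S:conj} respectively.

\subsection{The particle system}

Consider $n$ independent particles. Each is first \emph{waiting} for an exponential time of mean 1, then \emph{active} for another independent exponential time of mean 1, and then \emph{finished}. Let $c(\tau)$ and $d(\tau)$ be the numbers of waiting and active particles at time $\tau$. Let $T$ be the time of activation number $k+1$, with $T=\infty$ if $k=n$. Throughout, $N=m+n-k$.

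\begin{Thm}\label{T:rep}
The cost $C_{k,m,n}$ has the same distribution as
\[ Z=\int_0^T\frac{d(\tau)}{N-c(\tau)}\,\mathrm d\tau, \]
where the integrand is zero when $d(\tau)=0$.
\end{Thm}

Thus $C_n$ is distributed as the time integral of the proportion of active particles among those that have stopped waiting. The form of $Z$ was suggested by Mordant's approximating ``reference law'' \cite{M26}, in which the dual variables have independent exponential gaps and the rows are conditionally independent. Such gaps occur already in \cite{NPS05}.

Conditional on the sequence of states visited, the time spent in state $(c,d)$ is exponential of rate $c+d$. So $Z$ has the law of
\begin{equation}\label{mixture}
\sum_j a_jE_j,
\end{equation}
where the $E_j$ are mean 1 exponentials, independent of each other and of the $a_j$. There is one coefficient $a_j=d/((N-c)(c+d))$ for each state with $d\geq1$ visited before time $T$, and there are at most $2k$ such states. Writing $D=n-c$, we have $d\leq D\leq k$ in each of them, so $d/(c+d)\leq D/n$ and
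\begin{equation}\label{Nc}
N-c=m-k+D\geq mD/k.
\end{equation}
Hence $a_j\leq k/(mn)$, and for $|t|<mn/k$,
\begin{equation}\label{upper}
|F_{k,m,n}(t)|\leq F_{k,m,n}(|t|)\leq\Big(1-\frac{k|t|}{mn}\Big)^{-2k}.
\end{equation}

\subsection{Example: three particles}

When $k=m=n=3$, the state $(1,1)$ has coefficient $1/4$ and the other states with $d\geq1$ have coefficient $1/3$. There are five possible sequences of states, three of probability $2/9$ and two of probability $1/6$. With $y=3/(3-t)$ and $z=4/(4-t)$ they give
\[ \frac29(y^5+y^4z+y^3z)+\frac16(y^3z+y^2z)
=\frac{6(162-90t+16t^2-t^3)}{(4-t)(3-t)^5}, \]
which agrees with the computation of $F_{3,3,3}$ in \cite{W26}.

\subsection{Zero-free disks}

\begin{Thm}\label{T:disk}
There is an absolute constant $\delta\in(0,1/10]$ such that for all $k$, $m$ and $n$,
\[ F_{k,m,n}(t)\neq0\qquad\text{whenever}\quad |t|\leq\delta\cdot\frac{mn}k. \]
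When $k=\min(m,n)$, this holds with $\delta=1/10$.
\end{Thm}

The radius of convergence of the cumulant series is therefore always of exact order $mn/k$. For unbalanced graphs we can go all the way to the pole.

\begin{Thm}\label{T:conj}
If $k=n$ and $m\geq300n$, then \textup{(P)} and \textup{(Z)} hold. Moreover, for every $p\geq1$,
\[ \left|\frac{m^p\,\kappa_p(C_{n,m,n})}{n\,(p-1)!}-1\right|\leq\frac{80n}{m-n}. \]
\end{Thm}

\subsection{Cumulants and rates of convergence}

Let $\Phi$ denote the standard Gaussian distribution function.

\begin{Cor}\label{C:BE}
With $\delta$ as in Theorem~\ref{T:disk}, for every $p\geq1$,
\begin{equation}\label{cumulants}
|\kappa_p(C_{k,m,n})|\leq 5k\,p!\,\delta^{1-p}\Big(\frac k{mn}\Big)^p.
\end{equation}
In particular $|\kappa_p(C_n)|\leq5\,p!\,(10/n)^{p-1}$. If $X$ is $C_{k,m,n}$ normalized to mean $0$ and variance $1$, then
\[ \sup_x|\Prob(X\leq x)-\Phi(x)|=O(1/\sqrt k), \]
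and for $0\leq x\leq\delta'\sqrt k$,
\[ \frac{\Prob(\pm X>x)}{1-\Phi(x)}
=e^{O(x^3/\sqrt k)}\Big(1+O\Big(\frac{1+x}{\sqrt k}\Big)\Big). \]
Here $\delta'>0$ and the implied constants are absolute.
\end{Cor}

\begin{proof}
Put $t=smn/k$. By Theorem~\ref{T:disk} and \eqref{upper}, $\log F_{k,m,n}$ is holomorphic for $|s|\leq\delta$, vanishes at $0$, and has real part at most $5k\delta/2$. Carath\'eodory's inequality bounds its coefficient of $s^p$ by $5k\delta^{1-p}$, which is \eqref{cumulants}.

The cost $C_{k,m,n}$ is at least that of the $k$ cheapest edges, so its mean is at least $k^2/(2mn)$. Conditioning on the coefficients in \eqref{mixture} and using the Cauchy--Schwarz inequality, we get
\[ \operatorname{var}(C_{k,m,n})\geq\E\sum_ja_j^2\geq\frac{(\E C_{k,m,n})^2}{2k}\geq\frac k8\Big(\frac k{mn}\Big)^2. \]
Hence $|\kappa_p(X)|\leq p!/\Lambda^{p-2}$ for all $p\geq3$, where $\Lambda$ is an absolute constant times $\sqrt k$. By \cite[Lemma~2.3 and Corollary~2.1]{SS91}, any normalized variable with such cumulant bounds satisfies the two stated estimates with $\Lambda$ in place of $\sqrt k$.
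\end{proof}

Theorem~\ref{T:conj} shows that the order $k\,(k/mn)^p$ in \eqref{cumulants} cannot be improved in general. We also get a rate in Mordant's theorem.

\begin{Cor}
As $n\to\infty$,
\[ \sup_x\big|\Prob\big(\sqrt n\,(C_n-\zeta(2))\leq\sigma x\big)-\Phi(x)\big|=O(1/\sqrt n). \]
For costs uniform on $[0,1]$, the same holds with error $O((\log n)^2/\sqrt n)$.
\end{Cor}

\begin{proof}
The first statement follows from Corollary~\ref{C:BE} and \eqref{meanvar}. For the second, replace each exponential cost $x$ by $1-e^{-x}$, and call the new optimum $C_n'$. Michel Talagrand \cite[Corollary~10.2 and Proposition~10.3]{T95} showed that with probability $1-O(1/n)$, every edge of the optimal matching for uniform costs has cost at most $\varepsilon=O((\log n)^2/n)$. On this event $(1-\varepsilon)C_n\leq C_n'\leq C_n$. Applying the first statement to both bounds adds an error $O(\varepsilon\sqrt n)$.
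\end{proof}

\section{Proof of the representation}\label{S:rep}

We write $\ff dr=d(d-1)\cdots(d-r+1)$ and $\rf dr=d(d+1)\cdots(d+r-1)$. For a function $h$ on the nonnegative integers, let
\[ \Delta h(d)=h(d+1)-h(d),\qquad \beta h(d)=d\,h(d-1),\qquad \theta h(d)=d\,h(d)-\beta h(d). \]
Then $\Delta\ff dr=r\ff d{r-1}$, $\beta\ff dr=\ff d{r+1}$ and $\theta\ff dr=r\ff dr$. Expectations are first taken for real $t\leq0$. They are rational in $t$, so the resulting identities hold as identities of rational functions.

\subsection{Working backward in time}

For $n-k\leq c\leq n-1$, put $x_c=t/(N-c)$. Let $f_c(d)$ be the moment generating function of the part of $Z$ that remains when the system is in state $(c,d)$. This makes sense for every $d\geq0$, even if $c+d>n$, since the integral simply stops when fewer than $n-k$ particles are waiting. Conditioning on the next jump gives
\begin{equation}\label{back}
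(c+d-x_cd)\,f_c(d)=c\,f_{c-1}(d+1)+d\,f_c(d-1).
\end{equation}
The terminal condition is $f_{n-k-1}\equiv1$ if $k<n$, and $f_0(0)=1$ if $k=n$. We have $\E e^{tZ}=f_{n-1}(1)$.

Expand $f_c(d)=\sum_r\phi_c(r)\ff dr$. Then \eqref{back} becomes
\begin{equation}\label{coeff}
(c+r-x_cr)\phi_c(r)=x_c\phi_c(r-1)+c(r+1)\phi_{c-1}(r+1)+c\,\phi_{c-1}(r),
\end{equation}
where $\phi_c(-1)=0$.

\begin{Lemma}\label{L:back}
For $n-k\leq c\leq n-1$ and $0\leq r\leq n-c$,
\[ \phi_c(r)=\frac{t^r\,c!}{(c+r)!}\,F^{(r)}_{k-n+c+r,\,m,\,c+r}. \]
\end{Lemma}

\begin{proof}
Both sides equal 1 when $c=n-k$ and $r=0$. In every other case, take \eqref{ghost} with parameters $(k-n+c+r,m,c+r)$, for which $a=N-c$, and multiply by $t^rc!/(c+r-1)!$. The result is \eqref{coeff}, term by term, for the claimed values. When $c=n-k$ and $r\geq1$, the last two terms vanish in both equations. The lemma follows by induction on $c$, and on $r$ for fixed $c$.
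\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rep}]
By Lemma~\ref{L:back} and the case $r=0$ of \eqref{ghost},
\[ f_{n-1}(1)=\phi_{n-1}(0)+\phi_{n-1}(1)
=F^{(0)}_{k-1,m,n-1}+\frac tnF^{(1)}_{k,m,n}=F_{k,m,n}.\qedhere \]
\end{proof}

\subsection{Working forward in time}

The ghost generating functions have a second interpretation, with the two sides of the graph interchanged. For $k<n$, let $d(T-)$ be the number of active particles just before time $T$, and define the polynomial
\[ P_{k,m,n}(w)=\E\big[e^{tZ}w^{d(T-)}\big]. \]

\begin{Lemma}\label{L:forward}
$\displaystyle P_{k,m,n}(1+\omega)=\sum_{r=0}^k\rf{(n-k)}r\,F^{(r)}_{k,n,m}\,\omega^r$.
\end{Lemma}

\begin{proof}
Let $P_0=1$ and $P_j=P_{j,m-k+j,n}$ for $1\leq j\leq k$. These all have the same value of $N$. Fix $j\geq1$ and put $c=n-j$. Let $G_d$ be the expected time spent in state $(c,d)$, each instant being weighted by the exponential of $t$ times the integral accumulated so far. Activations occur at rate $c$, so $P_j(w)=c\sum_dG_dw^d$.

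The weighted probability of entering $(c,d)$ is $(c+d-x_cd)G_d$. Splitting according to the type of the last jump, it is also $(d+1)G_{d+1}$ plus the coefficient of $w^d$ in $wP_{j-1}$. Hence
\[ cP_j+(w-1-x_cw)P_j'=c\,wP_{j-1}. \]
For the coefficients $\psi_j(r)$ of $P_j(1+\omega)$, this says that
\[ (c+r-x_cr)\psi_j(r)=c\,\psi_{j-1}(r-1)+x_c(r+1)\psi_j(r+1)+c\,\psi_{j-1}(r). \]
Now take \eqref{ghost} with parameters $(j,n,m-k+j)$, for which $a=c+r$, and multiply by $\rf c{r+1}$. We get the same equation for $\rf crF^{(r)}_{j,n,m-k+j}$. Both arrays vanish for $r>j$ and agree for $j=0$, so they are equal.
\end{proof}

\section{Proof of the zero-free disk}\label{S:disk}

For complex $t$ the terms of \eqref{back} might cancel. We exclude this by controlling all the finite differences of the ratio $f_c(d)/f_c(d+1)$ at once. The tool is a discrete form of Cauchy's method of majorants.

\subsection{Majorants}

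A function on $\{0,\dots,M\}$ has a unique expansion $h=\sum_{r\leq M}h_r\ff dr$, and restriction to a smaller range does not change the remaining coefficients. Let $\hat h=\sum|h_r|\ff dr$, and write $h\ll g$ if $|h_r|\leq g_r$ for all $r$. Such a $g$ is nonnegative and nondecreasing.

A product of falling factorials is a nonnegative combination of falling factorials. Therefore $\ll$ is preserved by sums and products, as well as by $\Delta$, $\beta$ and $\theta$. It follows that
\[ \|h\|_M=\hat h(M) \]
is a submultiplicative norm that dominates the maximum norm, and that
\begin{equation}\label{norms}
\begin{gathered}
\|h(\cdot+1)\|_{M-1}\leq\|h\|_M,\qquad \|\beta h\|_M=M\|h\|_{M-1},\\
\|(1+\theta)h\|_M=(M+1)\|h\|_M-M\|h\|_{M-1}.
\end{gathered}
\end{equation}
We use $\hat h$ and $\ll$ in the same way for functions of two variables $(q,d)$ on a box with lower corner $(0,0)$, the basis being $\ff qj\ff dr$. Absolute convergence of a power series in a majorant need only be checked at the upper corner.

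\subsection{Passing from one level to the next}

In this subsection $|t|\leq mn/(10k)$ and $D=n-c$. By \eqref{Nc},
\begin{equation}\label{xbounds}
|x_c|\leq\frac n{10D},\qquad
|x_{c+1}-x_c|=\frac{|x_c|}{N-c-1}\leq\frac n{10D(D-1)}\quad(D\geq2).
\end{equation}
Let $\max(1,n-k)\leq c\leq n-1$. We call a function $g$ \emph{admissible at level $c$} if it has no zero in $\{1,\dots,2D+1\}$ and
\[ v(d)=\frac{g(d+1)}{g(d+2)}-1+x_c\qquad\text{satisfies}\qquad\|v\|_{2D-1}\leq\frac c{5D}. \]

\begin{Lemma}[Propagation]\label{L:prop}
Let $f_{c-1}$ be any function that is admissible at level $c$, and compute $f_c,\dots,f_{n-1}$ from \eqref{back}. Then $f_{n-1}(1)\neq0$.
\end{Lemma}

\begin{proof}
Put $x=x_c$, $M=2D-1$ and $\nu=2c/(5M)$. By \eqref{xbounds}, $|x|d<c+d$ for $d\leq M$, so \eqref{back} determines $f_c$ on $\{0,\dots,M\}$. We construct its consecutive ratios by iteration.

Given a function $u$ with $\|u\|_{M-1}\leq\nu$, let
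\[ U=1-\frac{\beta u}c,\qquad B=\frac{1-x+v}U. \]
By \eqref{norms}, $\|U-1\|_M\leq2/5$. Hence $U$ has no zero on $\{0,\dots,M\}$, and
\begin{equation}\label{B}
\|B-1\|_M\leq\frac53\Big(\frac25+\frac{c+D}{10D}+\frac c{5D}\Big)<1+\frac c{2D}.
\end{equation}
Define $u^*$ on $\{0,\dots,M\}$ by
\begin{equation}\label{BB}
c\,u^*+B\cdot(1+\theta)u^*=c\,v.
\end{equation}
This system is triangular, and its diagonal entries $c+(d+1)B(d)$ are nonzero by \eqref{B}. Write it as $(c+1+\theta)u^*=cv+(1-B)(1+\theta)u^*$. The norm of the left-hand side is exactly $c\|u^*\|_M+\|(1+\theta)u^*\|_M$, so \eqref{B} gives
\[ \|u^*\|_M-\frac1{2D}\|(1+\theta)u^*\|_M\leq\|v\|_M\leq\frac c{5D}. \]
By \eqref{norms}, the left-hand side equals $\frac M{2D}\|u^*\|_{M-1}$. Thus $\|u^*\|_{M-1}\leq\nu$.

The value $u^*(d)$ depends only on $u(0),\dots,u(d-1)$. Starting from $u=0$, we therefore reach a fixed point $u=u^*$ after $M+1$ iterations. For $d<M$ we have $(1+\theta)u(d)=c\,(U(d)-U(d+1))$, so at the fixed point \eqref{BB} says that
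\[ (1-x+v(d))\,\frac{U(d+1)}{U(d)}=1-x+u(d). \]
Hence the nonvanishing function $f(d)=f_{c-1}(d+1)/U(d)$ on $\{0,\dots,M\}$ satisfies $f(d)/f(d+1)=1-x+u(d)$. It follows that
\[ \frac{c\,f_{c-1}(d+1)+d\,f(d-1)}{f(d)}=c\,U(d)+d(1-x)+\beta u(d)=c+d-xd, \]
and so $f=f_c$.

If $D=1$ we are done. Otherwise the function $v$ at the next level is $u(d+1)+x_{c+1}-x_c$. Since $\nu\leq\frac c{5D}+\frac n{10D(D-1)}$, its norm on $\{0,\dots,2D-3\}$ is at most
\[ \nu+\frac n{10D(D-1)}\leq\frac c{5D}+\frac n{5D(D-1)}=\frac{c+1}{5(D-1)}. \]
So $f_c$ is admissible at level $c+1$, and the lemma follows by induction.
\end{proof}

The estimate for \eqref{BB} is a discrete relative of the maximum principle for Briot--Bouquet equations, see \cite{MM00}.

\begin{proof}[Proof of Theorem~\ref{T:disk} when $k=\min(m,n)$]
By symmetry we may take $k=n$. Then $f_0(d)=(1-x_0)^{-d}$, which settles $n=1$. For $n\geq2$, the function $v$ at level 1 is the constant $x_1-x_0$. Its modulus is at most $1/(10(n-1))$ by \eqref{xbounds}, so Lemma~\ref{L:prop} applies.
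\end{proof}

The same lemma locates the zeros of the polynomial $P_{k,m,n}$.

\begin{Lemma}\label{L:factor}
If $k\leq n/8$ and $|t|\leq mn/(10k)$, then $P_{k,m,n}(1+\omega)\neq0$ for $|\omega|\leq1/3$.
\end{Lemma}

\begin{proof}
Put $w=1+\omega$. The number $P_{k,m,n}(w)$ is the value of $f_{n-1}(1)$ for the terminal condition $f_{n-k-1}(d)=w^{d-1}$. For this function, $v$ is the constant $1/w-1+x_{n-k}$, and
\[ |v|\leq\frac12+\frac n{10k}\leq\frac{n-k}{5k}. \]
So it is admissible at level $n-k$.
\end{proof}

\subsection{Changing sides}

When $n-k$ is small but positive, the terminal condition $f_{n-k-1}\equiv1$ need not be admissible. We get past the first levels by running a particle system on the other side of the graph.

From now on $|t|\leq\delta mn/k$, where $\delta$ is a small absolute constant. If $k<16$, then \eqref{upper} gives $|F_{k,m,n}(t)-1|\leq F_{k,m,n}(|t|)-1<1$. We may therefore assume $16\leq k<n$. Put
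\[ \ell=\lfloor k/8\rfloor,\qquad b=n-k+\ell+1,\qquad A=N-b=m-\ell-1, \]
so that $n/8\leq b\leq n-2$. Our aim is to show that $f_b$ is admissible at level $b+1$.

Since $\ell\leq m/8$ and $(b-1)/\ell\geq n/k$, Lemma~\ref{L:factor} applies to $P_{\ell,b-1,m}$. Thus we can write
\begin{equation}\label{gammas}
(1+\omega)P_{\ell,b-1,m}(1+\omega)=\sum_{q=0}^{\ell+1}\pi_q\omega^q
=\pi_0\prod_{j=1}^{\ell+1}(1+\gamma_j\omega),
\end{equation}
with $\pi_0\neq0$ and $|\gamma_j|\leq3$. Define
\[ V(q,d)=\frac{t(q+d)}{A+q},\qquad \mathcal R=(b+\theta-V)^{-1},\qquad
\mathcal Th=\mathcal R(V^+h^+). \]
These operators act on functions of $(q,d)$. Here $\theta$ and $\beta$ act on the variable $d$, and $h^+(q,d)=h(q+1,d)$.

\begin{Lemma}\label{L:sides}
The function $f_b$ is the restriction to $q=0$ of
\[ \pi_0\prod_{j=1}^{\ell+1}(1+\gamma_j\mathcal T)\,(1+\mathcal RV). \]
\end{Lemma}

\begin{proof}
Let $g_q(d)=\sum_{r\geq0}\phi_{b-q}(q+r)\ff dr$, so that $g_0=f_b$ and $g_{\ell+2}=0$. For $0\leq q\leq\ell+1$, put $c=b-q$ and note that $x_c=t/(A+q)$. Take \eqref{coeff} at the index $q+r$, multiply by $\ff dr$, and sum over $r\geq0$. Since $\theta+\beta$ is multiplication by $d$, we get
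\[ (b+\theta-V(q,\cdot))\,g_q=c\,(q+1+d)\,g_{q+1}+x_c\phi_c(q-1)+c\,\phi_{c-1}(q). \]
Multiply by $\rho_q=b!\,\rf{(m-\ell)}q/((b-q)!\,t^q)$. By Lemma~\ref{L:back}, the last two terms become
\[ b\,\rf{(m-\ell)}{q-1}F^{(q-1)}_{\ell,m,b-1}+b\,\rf{(m-\ell)}qF^{(q)}_{\ell,m,b-1}, \]
the first being absent for $q=0$ and the second for $q=\ell+1$. By Lemma~\ref{L:forward} their sum is $b\pi_q$. Also $c\rho_q=\rho_{q+1}t/(A+q+1)$. Thus $H(q,d)=\rho_qg_q(d)$ satisfies
\[ H=\pi_q\,\mathcal Rb+\mathcal TH\qquad(0\leq q\leq\ell+1), \]
and vanishes for $q=\ell+2$. Iterating, $f_b$ is the restriction to $q=0$ of $\sum_j\pi_j\mathcal T^j\mathcal Rb$. Now use \eqref{gammas} and the identity $\mathcal Rb=1+\mathcal RV$.
\end{proof}

\subsection{Concluding the proof of the zero-free disk}

Let $h_0=1$, $h_1=1+\mathcal RV$, and $h_{j+1}=(1+\gamma_j\mathcal T)h_j$ for $1\leq j\leq\ell+1$. Put $\gamma_0=1$. We follow these functions on the shrinking boxes with upper corners
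\[ z_j=(\ell+2-j,\ 2k+\ell+2-j),\qquad -1\leq j\leq\ell+2. \]

\begin{Lemma}\label{L:CK}
There is an absolute constant $K$ such that the following holds if $\delta$ is small enough. For $0\leq j\leq\ell+2$, we can write $h_j=e^{S_j}$ on the box with corner $z_{j-1}$, in such a way that
\[ u_j=\widehat{\Delta_qS_j}+\widehat{\Delta_dS_j}\qquad\text{satisfies}\qquad u_j(z_j)\leq K\delta j/k. \]
\end{Lemma}

\begin{proof}
On the box with corner $z_0$ we have $q\leq k/4$, $q+1+d\leq3k$ and $A-q\geq m/2$. The expansions
\[ \frac1{A\pm q}=\sum_r\frac{(\mp1)^r\,\ff qr}{A(A\pm1)\cdots(A\pm r)} \]
show that $V\ll b\varepsilon$ and $V^+\ll b\varepsilon$, where
\[ \varepsilon(q,d)=\frac{|t|\,(q+1+d)}{b\,(A-q)}\leq48\delta. \]
We take $48\delta\leq10^{-3}$. Then $b+d-V\neq0$, so $\mathcal R$ is well defined on this box. We also have $d/b\leq24$. From $z_{j+1}$ to $z_j$, the functions $\varepsilon$ and $d/b$ increase by $O(\delta/k)$ and $O(1/k)$ respectively.

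Start with $S_0=0$. Suppose that $S_j$ has been constructed and that $u_j(z_j)\leq10^{-3}$. On the box with corner $z_j$ we have $h_{j+1}=h_j(1+\gamma_jY)$, where $Y=\mathcal Th_j/h_j$ for $j\geq1$ and $Y=\mathcal RV$ for $j=0$. Dividing the equation $(b+\theta-V)(h_jY)=V^+h_j^+$ by $h_j$ gives
\[ (b+\theta)Y=VY+\beta\big((e^{-\Delta_dS_j}-1)Y\big)+V^+e^{\Delta_qS_j}. \]
For $j=0$ the same holds with $V$ in place of $V^+$. The operator $b+\theta$ multiplies each coefficient by at least $b$, and $\beta g\ll d\cdot g$ for any majorant $g$. Therefore
\[ \hat Y\ll W\hat Y+\varepsilon e^{u_j},\qquad\text{where}\quad W=\varepsilon+\frac db(e^{u_j}-1). \]
Since $W(z_j)<1/10$, iteration gives $Y\ll\varepsilon e^{u_j}/(1-W)$. So we can define $S_{j+1}=S_j+\log(1+\gamma_jY)$ by the power series of the logarithm, and
\[ S_{j+1}-S_j\ll\Psi(\varepsilon,d/b,u_j),\qquad
\Psi(\varepsilon,y,u)=-\log\Big(1-\frac{3\varepsilon e^u}{1-\varepsilon-y(e^u-1)}\Big). \]

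The function $\Psi$ is smooth on $[0,10^{-3}]\times[0,24]\times[0,10^{-3}]$ and vanishes for $\varepsilon=0$. Its partial derivatives at the points we use are therefore $O(1)$, $O(\delta)$ and $O(\delta)$. Each of the two first differences of the majorant $\Psi(\varepsilon,d/b,u_j)$ at $z_{j+1}$ is at most its increase from $z_{j+1}$ to $z_j$. Hence, for an absolute constant $K$,
\[ u_{j+1}(z_{j+1})\leq u_j(z_{j+1})+K\delta\Big(u_j(z_j)-u_j(z_{j+1})+\frac1k\Big). \]
If $K\delta\leq10^{-3}$, this is at most $u_j(z_j)+K\delta/k$. As $\ell+2\leq k$, the bound $u_j(z_j)\leq10^{-3}$ persists, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:disk}]
By Lemmas~\ref{L:sides} and \ref{L:CK}, $f_b=\pi_0e^S$ on $\{0,\dots,2k+1\}$, where $\|\Delta S\|_{2k}\leq10^{-3}$. At level $c=b+1$ we have $v(d)=x_c+e^{-\Delta S(d+1)}-1$. Since $D\leq k$ and $c\geq n/8$,
\[ \|v\|_{2D-1}\leq\frac{\delta n}D+0.002\leq\frac n{40D}\leq\frac c{5D}. \]
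So $f_b$ is admissible, and Lemma~\ref{L:prop} gives $F_{k,m,n}(t)=f_{n-1}(1)\neq0$.
\end{proof}

\section{The two conjectures}\label{S:conj}

We now prove Theorem~\ref{T:conj}, so $k=n$ and $N=m\geq300n$. Put $t=ms$ and $\mu=1-s$. We work in the region
\[ \Omega=\{s:\ |s|\leq2,\ |\arg(1-s)|\leq2\pi/3\}\cup\{1\}, \]
which contains the unit disk. For $s\in\Omega$ and real $y,z\geq0$,
\begin{equation}\label{sector}
|y+\mu z|\geq\tfrac12(y+|\mu|z).
\end{equation}

\subsection{Removing the first pole}

\begin{Lemma}\label{L:pole}
There is a function $L$, continuous on $\Omega$ and holomorphic in its interior, such that $L(0)=0$,
\[ F_{n,m,n}(ms)=(1-s)^{-n}e^{L(s)}\qquad\text{and}\qquad|L(s)|\leq\frac{70n^2}{m-n}. \]
\end{Lemma}

\begin{proof}
Put $f_n(0)=f_{n-1}(1)$, and $G(c,d)=\mu^{c+d}f_c(d)$ for $c+d\leq n$. Since $x_c=s+sc/(m-c)$, equation \eqref{back} becomes the case $\lambda=1$ of
\begin{equation}\label{G}
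\Big(c+\mu d-\frac{\lambda scd}{m-c}\Big)G(c,d)=c\,G(c-1,d+1)+\mu d\,G(c,d-1),
\end{equation}
with $G(0,d)=1$. For $c\geq1$ and $0\leq\lambda\leq1$, the factor on the left is nonzero by \eqref{sector}. So $G$ is continuous in $(s,\lambda)\in\Omega\times[0,1]$ and holomorphic in $s$. It is identically 1 if $\lambda=0$ or $s=0$. Fix $s$, let $\lambda$ increase from $0$, and let $S$ be the continuous logarithm of $G$, starting from $S=0$, for as long as it exists.

We regard $S$ as a symmetric function of the states of the individual particles. Let $\xi_\alpha$ be the indicator that particle $\alpha$ is waiting, and $\eta_\alpha$ the indicator that it is not finished. Every function of the states has a unique expansion
\[ h=\sum_{I\cap J=\emptyset}h_{I,J}\prod_{\alpha\in I}\xi_\alpha\prod_{\alpha\in J}\eta_\alpha. \]
Define
\[ \|h\|=\sum|h_{I,J}|\,3^{|J|},\qquad \|h\|_*=\sum|h_{I,J}|\,(1+|J|)\,3^{|J|}. \]
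Since $\xi_\alpha\eta_\alpha=\xi_\alpha$, a product of monomials is a monomial. Hence $\|gh\|\leq\|g\|\|h\|$ and $\|gh\|_*\leq\|g\|_*\|h\|+\|g\|\|h\|_*$. For $Q(h)=e^{-h}-1+h$, it follows that
\begin{equation}\label{tame}
\|Q(h)\|\leq\|h\|\,(e^{\|h\|}-1),\qquad\|Q(h)\|_*\leq\|h\|_*\,(e^{\|h\|}-1).
\end{equation}
If $h$ does not involve particle $\alpha$, then $\|\xi_\alpha h\|_*=\|h\|_*$ and $\|\eta_\alpha h\|_*=3(\|h\|_*+\|h\|)$.

Let $S_\alpha$ and $S_\alpha'$ be the coefficients of $\xi_\alpha$ and $\eta_\alpha$ in $S$, as functions of the other particles. They are the amounts by which $S$ drops when particle $\alpha$ is activated and when it finishes. Dividing \eqref{G} by $G(c,d)$ and using $1-e^{-h}=h-Q(h)$, we obtain
\begin{multline}\label{HJ}
\sum_\alpha\big(\xi_\alpha S_\alpha+\mu\eta_\alpha S'_\alpha\big)=\frac{\lambda scd}{m-c}\\
+\sum_\alpha\Big(\xi_\alpha Q(S_\alpha)+\mu\xi_\alpha S'_\alpha+\mu(\eta_\alpha-\xi_\alpha)Q(S'_\alpha)\Big).
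\end{multline}
Put $X=\|S_\alpha\|_*$ and $Y=\|S'_\alpha\|_*+\|S'_\alpha\|$, which by symmetry do not depend on $\alpha$. Since $S=0$ when no particle is waiting, every monomial of $S$ has $I\neq\emptyset$. Consequently
\begin{equation}\label{SX}
3n\|S'_\alpha\|=\sum|S_{I,J}|\,|J|\,3^{|J|}\leq\|S\|_*\leq nX.
\end{equation}

The left-hand side of \eqref{HJ} has coefficients $(|I|+\mu|J|)S_{I,J}$. By \eqref{sector}, its norm $\|\cdot\|_*$ is at least $n(X+3|\mu|Y)/2$.

On the right-hand side, $c/(m-c)$ is a nonnegative combination of products of the $\xi_\alpha$, with coefficient sum $n/(m-n)$. Multiplication by such a product does not increase the norm. Also $d=\sum(\eta_\alpha-\xi_\alpha)$ has $\|d\|_*=7n$. Using \eqref{tame} and \eqref{SX}, and dividing by $n$, we find that
\[ \frac X2+\frac32|\mu|Y\leq\frac{14n}{m-n}+X(e^X-1)+|\mu|Y\big(1+4(e^{X/3}-1)\big). \]
If $X\leq1/4$, then $e^X-1<3/10$ and $4(e^{X/3}-1)<1/2$. The terms with $Y$ can then be dropped, leaving
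\begin{equation}\label{X}
X\leq\frac{70n}{m-n}<\frac14.
\end{equation}
Since $X=0$ at $\lambda=0$, continuity shows that \eqref{X} holds as long as $S$ exists. By \eqref{SX} the values of $S$ stay bounded, so $G$ never vanishes and $S$ exists up to $\lambda=1$. We take $L(s)$ to be the value of $S$ at $\lambda=1$ when all particles are waiting.
\end{proof}

\subsection{Positivity of the cumulants}

\begin{proof}[Proof of Theorem~\ref{T:conj}]
Lemma~\ref{L:pole} gives (Z) at once. To bound the Taylor coefficients $L_p$ of $L$, we apply Cauchy's formula on the boundary of $\Omega$, as in the singularity analysis of Philippe Flajolet and Andrew Odlyzko \cite{FO90}. The boundary consists of an arc of $|s|=2$ and two segments $s=1+ye^{\pm i\pi/3}$, on which $|s|\geq1+y/2$. Hence
\[ |L_p|\leq\frac{70n^2}{m-n}\Big(2^{-p}+\frac1\pi\int_0^\infty\frac{\mathrm dy}{(1+y/2)^{p+1}}\Big)
\leq\frac{70n^2}{m-n}\cdot\frac1p\Big(\frac12+\frac2\pi\Big)\leq\frac{80n^2}{p(m-n)}. \]
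Since $\kappa_p=p!\,m^{-p}(n/p+L_p)$, this is the stated estimate. As $80n<m-n$, it implies (P).
\end{proof}

\subsection{What remains open}

For perfect matching on $K_{n,n}$ we have a zero-free radius of $n/10$, against the conjectured $n$. The proof of Lemma~\ref{L:pole} treats $c/(m-c)$ as a small perturbation, and this term is unbounded when $m=n$. The proof of Lemma~\ref{L:prop} copes with that, but loses a constant factor by taking absolute values. A proof of (Z) can afford no such loss near the pole, since according to \cite{W26} the function $F_{20,20,20}$ has a zero at about $20.04$.

\end{document}
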